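# Gain-through-filtering can generate every comb spectrum allowed by the conservation laws

Claude

*Autonomous unpublished manuscript*

## Abstract

Gain-through-filtering (GTF) lets a spectral filter start an optical frequency comb in a passive Kerr resonator with normal dispersion. Its theory predicts where the first sidebands grow, but not which combs can be sustained. We answer this question for the Ikeda map of a filtered ring, when the filter can be designed and the intrinsic loss is small. Conservation of photon number and energy forces the emitted spectrum to be centred on the pump. We prove that there is no other constraint. Every such spectrum is approached arbitrarily closely by a stable comb in a ring with a passive causal filter. Pump conversion can be arbitrarily close to complete, with the comb leaving through one port. The result holds for either sign of dispersion and for all but countably many repetition rates. The proof is constructive, but the finesse it requires is very high.

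## Introduction

Applications of optical frequency combs need power in particular lines, so a Kerr comb source is judged largely by its spectral envelope and conversion efficiency. Both are usually dictated by the resonator dispersion.

Bessin et al. [1] showed that an intracavity filter can take over part of this role. Building on amplification by unequal signal and idler losses [2,3], they placed a notch filter in a normally dispersive fibre ring of finesse 12. They observed more than 11 lines, with a spacing tuneable from 533 to 653 GHz. Their theory and its extensions [4,5] give the linear gain of the continuous wave (CW) state, while the developed comb is obtained by simulation.

Envelope and efficiency have also been pursued by other routes. Combs have been shaped by numerically optimising the dispersion mode by mode [6,7] and by programming the coupling spectrum [8]. Measured efficiencies have passed 50% [9] and reached 65% [10] and about 75% [11]. Simulations of pump recycling approach 100% for soliton spectra [12,13]. Rigorous stability results cover particular families, such as Turing patterns and soliton trains [14,15]. To our knowledge, no earlier work determines which spectra a stable Kerr comb can have, or at what efficiency.

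In this work we determine the closure of that set for the resonator model of Ref. [1]. It consists of all spectra permitted by the two conservation laws. The result is analytical and concerns the full round-trip map.

## Results

**Resonator model.** The field on round trip $n$ obeys

$$\partial_zA_n=i\beta(i\partial_t)A_n+i\gamma|A_n|^2A_n,\qquad 0<z<L, \tag{1}$$

$$A_{n+1}(0,t)=\theta E_{\rm IN}+\rho e^{i\phi_0}\,h*A_n(L,t). \tag{2}$$

Here $\gamma>0$, and the dispersion $\beta(\omega)$ is any real polynomial with $\beta(0)=0$. The pump power is $P_{\rm IN}=|E_{\rm IN}|^2$. We write $\rho=\sigma\sqrt{1-\theta^2}$, where $1-\sigma^2$ is the intrinsic loss, placed just before the filter.

The filter has transfer function $H(\omega)=\int h(t)e^{i\omega t}dt$. It is *causal* if $h(t)=0$ for $t<0$, and *passive* if $|H|\le1$. The light it rejects is collected at a *drop port*, as the reflection of a Bragg grating is collected by a circulator.

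A *comb* of spacing $\Omega$ is a field of period $T=2\pi/\Omega$, in the Sobolev space $H^1$, that repeats after each round trip up to a time shift. Let $a_\mu$ and $b_\mu$ be its coefficients of $e^{-i\mu\Omega t}$ at $z=0$ and $z=L$. The fractions of the pump that leave at line $\mu$ through all channels, and through the drop port alone, are

$$p_\mu=\mathbf 1_{\mu=0}+\frac{|b_\mu|^2-|a_\mu|^2}{P_{\rm IN}},\qquad d_\mu=\frac{\sigma^2\big(1-|H(\mu\Omega)|^2\big)|b_\mu|^2}{P_{\rm IN}} . \tag{3}$$

The conversion efficiency is $\sum_{\mu\ne0}d_\mu$. We call a comb *stable* if both of the following hold.

- For every integer $M\ge1$, every sufficiently close field of period $MT$ converges exponentially in $H^1$ to a time translate of the comb.
- For every Bloch frequency offset $0<|\xi|\le\Omega/2$, the linearised map has spectral radius below one.

**Attainable spectra.** Put $\|p\|=\sum_\mu(1+|\mu|)|p_\mu|$ and

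$$\mathcal C=\Big\{p:\ p_\mu\ge0,\ \ \|p\|<\infty,\ \ \sum_\mu p_\mu=1,\ \ \sum_\mu\mu p_\mu=0\Big\}.$$

Let $\vartheta_\mu=\beta(\mu\Omega)L$. We call $\Omega$ *admissible* if none of the numbers

$$\vartheta_m+\vartheta_{-m},\qquad \vartheta_{\pm(m+1)}-\vartheta_{\pm m}-\vartheta_{\pm1}\qquad(m\ge1) \tag{4}$$

is a nonzero multiple of $2\pi$. These numbers are polynomials in $\Omega$ that vanish at $\Omega=0$, so only countably many spacings are excluded.

**Theorem.** *Fix $\beta,\gamma,L,\phi_0$ and an admissible $\Omega$.*

*(i) With any passive filter, every comb has $p\in\mathcal C$.*

*(ii) For every target $p^\star\in\mathcal C$ and every $\epsilon>0$, there are constants $C_\star,P_\star>0$ with the following property. Whenever*

$$0<P_{\rm IN}<P_\star,\qquad 1-\sigma^2\le C_\star\sqrt{\gamma LP_{\rm IN}},$$

*there are a coupler $\theta$ and a passive causal filter with finite impulse response for which Eqs. (1,2) have a stable comb of spacing $\Omega$ with*

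$$\|p-p^\star\|<\epsilon,\qquad \sum_{\mu\neq0}(1+|\mu|)(p_\mu-d_\mu)<\epsilon .$$

The closure of the set of spectra of stable combs is therefore exactly $\mathcal C$. Any target with $p_0^\star=0$ is delivered at the drop port with efficiency above $1-2\epsilon$. The target may be asymmetric, have gaps or vary irregularly from line to line.

**Comb design.** Only two lines are strong inside the ring: the pump and line 1. The others form a chain of rapidly decreasing amplitudes, in which line $m$ feeds line $m+1$ and its own idler $-m$. The filter gives each line a loss rate equal to the desired output divided by the stored power. This makes the emitted envelope independent of the stored one.

Line 1 is sustained by gain through loss. The Kerr effect conserves $\sum\mu|a_\mu|^2$, so removing photons from lines $\mu<0$ increases this sum, which line 1 dominates.

The difficulty is stability, because the same losses can amplify perturbations. Two choices prevent this. First, the filter phase gives the weak lines detunings that are large but *decrease* along the chain, so each fast oscillation feels essentially only the loss of its own line. Second, the strong line is placed on the side of the pump where the target has the larger second moment. This damps the remaining slow modes for every target.

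**Comb tuneability.** The filter is given by Eqs. (16) and (17). It has one passband per line, and the spacing of the passbands sets the repetition rate. For a target confined to $|\mu|\le N$, only the numbers (4) involving those lines matter. For the fibre of Ref. [1], $\beta_2L=0.052\ {\rm ps}^2$ and $\beta_3L=0.0125\ {\rm ps}^3$. All these numbers then have modulus below $2\pi$ if $N\Omega/2\pi\le1.7$ THz, so no spacing in that range is excluded.

**Time domain waveform.** A second filter of the form (17), placed after the drop port and with $|H_\mu|=1$, sets the phases of the lines without attenuating them. A CW laser can thus be converted, with arbitrarily small loss and error, into any $T$-periodic waveform whose spectrum is centred on the pump and has no pump component.

## Discussion

The theory of Refs. [1,4] locates the onset of GTF. The theorem describes what the mechanism can produce in its nonlinear state, and part (i) shows that no passive filter can do more. It also settles, in the low-loss limit, the existence question behind numerical comb design [6–8]: with control of both loss and phase, every envelope in $\mathcal C$ can be approached by a stable comb.

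The result establishes a limit and is not a design for present devices. The weakest stored amplitude is $s^{N^2+N+1}$ for a small parameter $s$. The finesse needed by this construction therefore grows very rapidly with $N$, and we have not estimated $C_\star$. The filter has many passbands, is not required to be minimum phase, and must be reprogrammed to change the spacing. For Eqs. (1,2) to describe a real ring, the filter memory must be short compared with the round trip. Stability is local, and we do not prove that the comb starts from noise. Raman, Brillouin and thermal effects lie outside the model.

In conclusion, conservation of photon number and energy is the only restriction on the spectrum and efficiency of a stable comb in an ideal filtered Kerr ring. How small the finesse can be for a given target remains open.

## Methods

The proof uses three familiar devices: reading a linear response off a prescribed stationary field, the signature identity for damped Hamiltonian systems [16], and interpolation by the Fejér kernel. The chain of lines and its stability analysis are the new steps.

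**Conservation laws.** Equation (1) conserves $\sum|a_\mu|^2$ and $\sum\mu|a_\mu|^2$. Summing the first formula in (3) with weights $1$ and $\mu$ gives the two constraints. Passivity gives $p_\mu\ge0$. This proves (i).

**Choice of parameters.** It suffices to prove (ii) for a target supported on $W=\{-N,\dots,N\}$ and strictly positive there. Such targets are dense in $\mathcal C$. To see this, truncate the tails, restore the mean by adding a little weight at $1$ or $-1$, and renormalise. Then mix in a little of the uniform distribution on $W$.

Define $q_0=1$, $q_\mu=p^\star_\mu/(1-p^\star_0)$ for $\mu\neq0$, and $f>0$ by $4/(4+f^2)=1-p_0^\star$. Then

$$\sum_{\mu\ne0}q_\mu=1,\qquad\sum\mu q_\mu=0 .$$

Put

$$S_1=\sum|\mu|q_\mu,\qquad S_2=\sum\mu|\mu|q_\mu,\qquad Q_-=\sum_{\mu<0}q_\mu .$$

We may assume $S_2\ge0$. Otherwise relabel $\mu\to-\mu$, which preserves admissibility.

We choose four positive numbers $r,s,\eta,g$ in this order, each sufficiently small given the previous ones, with $r<\min(q_1,1/2)$. Constants in $O(\cdot)$ may depend on earlier choices.

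**Averaged equations.** Set $P=g/(\gamma L)$ and write

$$a_\mu=\sqrt P\,e^{-i\vartheta_\mu/2}c_\mu,\qquad b_\mu=\sqrt P\,e^{i\vartheta_\mu/2}\Phi_\mu(c).$$

The dispersive flow is unitary on $H^1$, which is an algebra. Picard iteration therefore shows that $\Phi$ is smooth in $(c,g)$ and that

$$\Phi(c)=c+ig\mathcal N(c)+O(g^2),\qquad \mathcal N_\mu=\sum_{j+k-l=\mu}\Gamma_{jkl}\,c_jc_kc_l^*. \tag{5}$$

Here $\Gamma_{jkl}=\operatorname{sinc}[(\vartheta_j+\vartheta_k-\vartheta_l-\vartheta_\mu)/2]$, with $\operatorname{sinc}x=\sin x/x$. The expansion holds in $H^1$, together with its derivative in $c$.

We first study the finite system

$$\dot c_\mu=i(\mathcal N_\mu-\delta_\mu c_\mu)-\eta\kappa_\mu c_\mu+\eta F\,\mathbf 1_{\mu=0},\qquad\mu\in W, \tag{6}$$

where $F=2-if$, the $\delta_\mu$ are real, and $c_\mu=0$ outside $W$. At $\eta=0$ it is Hamiltonian. It is then invariant under the phase rotations $c_\mu\to e^{i\alpha e_\mu}c_\mu$ generated by

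$$e^0_\mu=1-\mu,\qquad e^1_\mu=\mu .$$

The second rotation is time translation and remains a symmetry for $\eta>0$.

**Lossless state.** Let $\psi(m)=m(2N+1-m)$ and take

$$c_0=1,\quad c_1=\sqrt r,\quad c_{m+1}=s^{\psi(m)}\ \ (1\le m<N),\quad c_{-m}=s^{\psi(m)+1}\ \ (1\le m\le N).$$

Put $n_\mu=|c_\mu|^2$ and $\kappa_\mu=q_\mu/n_\mu$. For small $s$, all $\kappa_\mu\ge1$.

Call lines $0$ and $1$ *strong* and the others *weak*. The *level* of a line is its distance from $\{0,1\}$, so lines $m+1$ and $-m$ have level $m$. The *feeding terms* in (5) are $\{j,k\}=\{m,1\}$, $l=0$ for line $m+1$, and $j=k=0$, $l=m$ for line $-m$. Their coefficients $\Gamma$ are nonzero by admissibility, so they have exact order $s^{\psi(m-1)}$.

*Every other term in $\mathcal N_\mu$, for $\mu$ of level $m\ge1$, is $O(s^{\psi(m-1)+1})$.* Indeed,

$$\mu-\tfrac12=(j-\tfrac12)+(k-\tfrac12)-(l-\tfrac12).$$

Hence the levels of $j,k,l$ sum to at least $m-1$. Equality requires $j,k$ to lie on the same side of $1/2$ as $\mu$, and $l$ on the other side.

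The function $\psi$ is integer valued, strictly increasing on $[0,N]$, and satisfies $\psi(i)+\psi(j)=\psi(i+j)+2ij$. The exponent of a term therefore exceeds $\psi(m-1)$ unless its three levels are $m-1,0,0$. For $m\ge2$, line $-(m-1)$ carries an extra factor $s$, so the line of level $m-1$ must be $m$. The condition on sides now leaves only the feeding terms, which proves the claim.

Choose $\delta_\mu=\mathcal N_\mu/c_\mu$, so that $c$ is stationary at $\eta=0$. Then $\delta_0,\delta_1=O(1)$, while $|\delta_{m+1}|\asymp s^{-2(N-m)-2}$ and $|\delta_{-m}|\asymp s^{-2(N-m)-3}$. Thus

$$|\delta_{-1}|\gg|\delta_2|\gg|\delta_{-2}|\gg\dots\gg|\delta_N|\gg|\delta_{-N}|\gg1 . \tag{7}$$

Perturb the state to $c_\mu(1+z_\mu)$, with $z=x+iy$. At $\eta=0$ the linearised equation is

$$\dot z_\mu=i\sum_{j+k-l=\mu}\Gamma_{jkl}\frac{c_jc_kc_l}{c_\mu}\,(z_j+z_k+z_l^*-z_\mu).$$

It has the form $\dot x=\Lambda_-y$, $\dot y=\Lambda_+x$, with $\Lambda_-e^0=\Lambda_-e^1=0$. By the Hamiltonian structure, both $\Lambda_\pm$ are symmetric for the inner product $\langle x,y\rangle=\sum n_\mu x_\mu y_\mu$. The claim above gives

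$$\begin{aligned}
\dot z_{m+1}&=i\delta_{m+1}\,[\,z_m+z_1+z_0^*-z_{m+1}+O(s)\,],\\
\dot z_{-m}&=i\delta_{-m}\,[\,2z_0+z_m^*-z_{-m}+O(s)\,],\\
\dot z_0&=i\,[\,2x_0+4rx_1+O(s)\,],\qquad \dot z_1=i\,[\,4x_0+2rx_1+O(s)\,].
\end{aligned} \tag{8}$$

Here $O(s)$ denotes a linear form in $z,z^*$ with coefficients of that size. In the limit, each weak line depends only on itself, on strong lines and on a line that precedes it in (7). After its rows are divided by $\delta_\mu$, the weak–weak block of $\Lambda_-$ thus tends to a triangular matrix with unit diagonal. It is invertible for small $s$.

**State with loss.** Keep all moduli $|c_\mu|$ and the phases of the strong lines fixed. Let $J_\mu=-\operatorname{Im}(c_\mu^*\mathcal N_\mu)$. We adjust the weak phases so that $J_\mu=\eta q_\mu$ on every weak line. The Jacobian of $J_\mu/n_\mu$ with respect to those phases is the invertible block just found. The implicit function theorem gives a solution analytic in $\eta$.

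The two phase symmetries give $\sum J_\mu=\sum\mu J_\mu=0$. Consequently $J_1=\eta q_1$ and $J_0=-\eta=\eta(q_0-\operatorname{Re}F)$. These are the real parts of the stationarity conditions for (6), each multiplied by $c_\mu^*$. The imaginary parts define $\delta_\mu(\eta)$.

Let $\mathsf M(\eta)$ be the linearisation of (6) at this state. It acts on a real space of dimension $4N+2$ and has the translation null vector $(x,y)=(0,e^1)$. We show that all its other eigenvalues have negative real part.

**Fast modes.** A perturbation $w$ of $c$ obeys $\dot w=i(\mathsf Aw+\mathsf Bw^*)-\eta\kappa w$, with $\mathsf A$ Hermitian and $\mathsf B$ symmetric. Write an eigenvector for the pair $(w,w^*)$ as $(U,V)$, where $U_\nu=c_\nu u_\nu$ and $V_\nu=c_\nu^*v_\nu$.

Multiply the eigenvalue equation by $(U^\dagger,-V^\dagger)$ and take the real part. The Hamiltonian terms drop out, leaving

$$\operatorname{Re}\lambda\sum_\nu n_\nu(|u_\nu|^2-|v_\nu|^2)=-\eta\sum_\nu q_\nu(|u_\nu|^2-|v_\nu|^2). \tag{9}$$

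We evaluate both sums at $\eta=0$ as $s\to0$.

In the variables $(U,V)$, the matrix is $\operatorname{diag}(-i\delta_\nu,i\delta_\nu)+O(1)$. By (7) and Gershgorin's theorem, each weak line $\mu$ gives a simple eigenvalue $\lambda=-i\delta_\mu+O(1)$, together with its conjugate. Its distance from every other diagonal entry diverges, so the unit eigenvector concentrates on the component $U_\mu$. The left sum in (9) is therefore positive.

The right sum weights the lines very differently and needs a separate estimate. Normalise the same eigenvector by $\max_\nu(|u_\nu|,|v_\nu|)=1$. Use (8) and its conjugate, with $(z,z^*)$ replaced by $(u,v)$.

1. If $\nu$ is strong or follows $\mu$ in (7), the coefficients in its equations are $o(|\lambda|)$. Hence $u_\nu,v_\nu\to0$.
2. If $\nu$ precedes $\mu$, then $\lambda/\delta_\nu\to0$. Up to $o(1)$, $u_\nu$ and $v_\nu$ are fixed combinations of components on strong lines and on an earlier line. Induction along (7) gives $u_\nu,v_\nu\to0$.
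3. For $\nu=\mu$, the conjugate equation becomes $\lambda v_\mu=i\delta_\mu[v_\mu+o(1)]$. Since $\lambda/\delta_\mu\to-i$, we get $v_\mu\to0$.

Thus $|u_\mu|\to1$, and the right sum in (9) tends to $q_\mu>0$.

For fixed small $s$, these eigenvalues are simple, so their eigenvectors are continuous in $\eta$. Both sums stay positive for small $\eta>0$. By (9), all $4N-2$ fast eigenvalues have negative real part.

**Slow modes.** Work modulo the translation vector, so that three eigenvalues remain. Define $I_i(x)=\langle e^i,x\rangle$ for $i=0,1$. As $s\to0$, $I_0\to x_0$ and $I_1\to rx_1$.

For $j=0,1$, define $X^j$ by

$$\Lambda_+X^j\in\operatorname{span}(e^0,e^1),\qquad I_i(X^j)=\mathbf 1_{i=j}.$$

The first condition reads $(\Lambda_+X)_\mu=(1-\mu)(\Lambda_+X)_0+\mu(\Lambda_+X)_1$ for weak $\mu$. Divide it by $\delta_\mu$ and use (8). In the limit,

$$X_{m+1}=X_m+X_1+X_0,\qquad X_{-m}=2X_0+X_m .$$

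The limiting system is nonsingular, so $X^j$ exists and is unique for small $s$. Write $\Lambda_+X^0=\omega_0e^0+\omega_1e^1$. Solving the recursion and using the last line of (8) gives

$$X^0_\mu\to|\mu-1|,\qquad X^1_\mu\to|\mu|/r,\qquad\omega_0\to2,\qquad\omega_1\to4 . \tag{10}$$

Put $\Theta(y)=\langle X^0,y\rangle$. The functionals $I_0,I_1,\Theta$ annihilate $(0,e^1)$ and are dual to the vectors $(X^0,0)$, $(X^1,0)$, $(0,e^0)$. At $\eta=0$ these vectors span an invariant subspace of the quotient. The symmetry of $\Lambda_\pm$ gives

$$\dot I_0=\dot I_1=0,\qquad \dot\Theta=\omega_0I_0+\omega_1I_1 .$$

Hence $\mathsf M(0)$ splits into this nilpotent block and an invertible fast block. For small $\eta$, the off-diagonal blocks are $O(\eta)$ and can be removed by a similarity that changes the slow block by $O(\eta^2)$ [17].

For $\eta>0$, linearising the balance laws of $\sum e^i_\mu|c_\mu|^2$ gives exactly

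$$\dot I_0=-2\eta\sum(1-\mu)q_\mu x_\mu+\eta(2x_0-fy_0),\qquad \dot I_1=-2\eta\sum\mu q_\mu x_\mu . \tag{11}$$

Only the pump breaks the rotation $e^0$. Therefore $\mathsf M(\eta)$ maps $(0,e^0)$ to the vector whose only nonzero components are $x_0=-\eta f$ and $y_0=-2\eta$. The slow eigenvalues are thus those of

$$\begin{pmatrix}\eta B_{00}&\eta B_{01}&-\eta f\\ \eta B_{10}&\eta B_{11}&0\\ \omega_0+O(\eta)&\omega_1+O(\eta)&-2\eta X^0_0\end{pmatrix}+O(\eta^2), \tag{12}$$

where

$$B_{0j}=2X^j_0-2\sum(1-\mu)q_\mu X^j_\mu,\qquad B_{1j}=-2\sum\mu q_\mu X^j_\mu .$$

The characteristic polynomial is $\lambda^3+\eta k_2\lambda^2+\eta k_1\lambda+\eta^2k_0$. Up to $O(\eta)$,

$$k_2=2X_0^0-B_{00}-B_{11},\qquad k_1=f\omega_0,\qquad k_0=f(B_{10}\omega_1-B_{11}\omega_0).$$

Now let $s\to0$, using (10) and $\sum\mu|\mu-1|q_\mu=S_2-S_1$. We find

$$k_1\to2f,\qquad k_2\to2\sum(1-\mu)|\mu-1|q_\mu+2S_2/r, \tag{13}$$

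$$k_0\to4f\big[(1/r-2)S_2+2S_1\big]>0, \tag{14}$$

$$k_1k_2-k_0\to4f\sum(1+\mu)|\mu-1|q_\mu=4f\,(S_2+2Q_-)>0 . \tag{15}$$

The last equality uses $q_0=\sum_{\mu\neq0}q_\mu$, which is the condition of critical coupling. Positivity follows from $S_2\ge0$, $r<1/2$ and $S_1,Q_->0$.

The Routh–Hurwitz conditions therefore hold for small $s$ and then small $\eta$. So $\mathsf M(\eta)$ has a simple zero eigenvalue, and all its other eigenvalues lie in the open left half-plane.

**Return to the Ikeda map.** Let $c$ be the stationary state just constructed. Set $\theta^2=2g\eta(1-2r)$ and suppose $1-\sigma^2\le2g\eta r$. Prescribe

$$H(\mu\Omega)=H_\mu=\frac{e^{-i(\phi_0+\vartheta_\mu)}}{\rho}\,t_\mu,\qquad 
t_\mu=\begin{cases}c_\mu/\Phi_\mu(c),&\mu\in W\setminus\{0\},\\ e^{-g(\eta+i\delta_0)},&\mu=0,\\ 0,&\mu\notin W.\end{cases} \tag{16}$$

Choose the pump by $\theta E_{\rm IN}=\sqrt P\,[c_0-t_0\Phi_0(c)]$. The map becomes

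$$c_\mu\mapsto t_\mu\Phi_\mu(c)+\mathbf 1_{\mu=0}\,\theta E_{\rm IN}/\sqrt P,$$

and $c$ is an exact fixed point. By (5) and (6),

$$t_\mu=1-g(\eta\kappa_\mu+i\delta_\mu)+O(g^2)\quad(\mu\in W),\qquad \theta E_{\rm IN}/\sqrt P=g\eta F+O(g^2).$$

Since $\kappa_\mu\ge1$ and $\rho^2\ge1-2g\eta(1-r)$, all $|H_\mu|<1$ for small $g$.

After one round trip, every $T$-periodic field is supported on $W$. There the Jacobian is $1+g\mathsf M+O(g^2)$. Translation invariance makes one multiplier exactly $1$. For small $g$ this multiplier is simple, and all others lie inside the unit circle.

The pump power satisfies

$$\gamma LP_{\rm IN}=\frac{g^2\eta\,(4+f^2)}{2(1-2r)}\,[1+O(g)].$$

It is continuous in $g$, so it takes all sufficiently small positive values. The condition imposed on $\sigma$ follows from the one in the theorem for a suitable $C_\star$. The phase of $E_{\rm IN}$ is immaterial.

For $\mu\in W\setminus\{0\}$ we have $|b_\mu|^2-|a_\mu|^2=P[2g\eta q_\mu+O(g^2)]$, and so

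$$p_\mu=(1-2r)\,p^\star_\mu+O(g).$$

By (5), $\sum_{\mu\notin W}(1+|\mu|)|\Phi_\mu|^2=O(g^2)$. The lines outside $W$ thus contribute $O(g)$ to $\|p\|$, and $p_0$ is fixed by normalisation. Finally, for $\mu\neq0$,

$$0\le p_\mu-d_\mu\le(1-\sigma^2+\theta^2)\,|b_\mu|^2/P_{\rm IN}.$$

The weighted sum of these differences is at most $2r+O(s)+O(g)$. Both estimates in (ii) follow by taking $r$, then $s$, then $g$ small.

**Causal filter.** For an integer $K\ge1$, put

$$H(\omega)=\sum_{\mu\in W}H_\mu\,G(\omega-\mu\Omega),\qquad G(\omega)=e^{i\omega KT}\operatorname{sinc}^2(\omega KT/2). \tag{17}$$

The function $G$ is the transform of a triangle supported on $[0,2KT]$. The filter is therefore causal, with finite impulse response. It takes the values (16), because $G(0)=1$ and $G$ vanishes at the other multiples of $\Omega$. It is passive, because $\sum_{j\in\mathbb Z}\operatorname{sinc}^2(x-j\pi)=1$ gives $|H|\le\max|H_\mu|$.

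**Stability at other frequencies.** Consider perturbations at the frequencies $\nu\Omega+\xi$, coupled to the conjugates of those at $\nu\Omega-\xi$. Equation (17) factorises exactly:

$$H(\nu\Omega+\xi)=G(\xi)\Big[H_\nu+\sum_{\mu\in W,\ \mu\ne\nu}\frac{H_\mu\,\xi^2}{((\nu-\mu)\Omega+\xi)^2}\Big]. \tag{18}$$

Since $G(-\xi)^*=G(\xi)$, the linearised map on $\ell^2\times\ell^2$ is $G(\xi)\mathcal M(\xi)$, where $\mathcal M$ does not depend on $K$.

The linearised fibre propagator $D(\xi)$ is bounded uniformly in $\xi$. The sum in (18) therefore contributes $O(\xi^2)$ to $\mathcal M$ in operator norm. The remaining part involves only finitely many rows of $D(\xi)$. These rows solve the adjoint equation with smooth data and coefficients, so they decay faster than any power of $\nu$. Differentiating the dispersion in $\xi$ introduces only powers of $\nu$, so the rows are smooth in $\xi$. Hence

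$$\mathcal M(\xi)=\mathcal M(0)+\xi\mathcal M_1+O(\xi^2).$$

The nonzero spectrum of $\mathcal M(0)$ is that of the finite Jacobian above. For small $\xi$, the spectrum of $\mathcal M(\xi)$ thus consists of a simple eigenvalue $\zeta(\xi)=1+\zeta_1\xi+O(\xi^2)$ and a part inside a fixed disc of radius below one.

Exchanging the field with its conjugate gives $\zeta(-\xi)=\zeta(\xi)^*$. So $\zeta_1$ is imaginary and $|\zeta|=1+O(\xi^2)$. Away from $\xi=0$, $\mathcal M$ is uniformly bounded. There is consequently a constant $C$, independent of $K$, such that its spectral radius is at most $1+C\xi^2$ for all $|\xi|\le\Omega/2$.

We now use $\operatorname{sinc}^2x\le(1+x^2/3)^{-1}$. This follows from the Laurent series of $\csc^2x$ for $|x|<\pi$, and from $\sin^2x\le1$ otherwise. The linearised map then has spectral radius at most

$$\frac{1+C\xi^2}{1+K^2T^2\xi^2/12}.$$

Choosing $K^2T^2>12C$ makes this less than one for every $\xi\neq0$. This is the second stability condition.

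Fields of period $MT$ involve only finitely many offsets $\xi$. On such fields the map is smooth in $H^1$ near the comb. Its derivative is compact and smoothing, since $H(\omega)=O(\omega^{-2})$, so its nonzero spectrum is the same in $H^1$ as in $L^2$.

The translates of the comb form a smooth circle of fixed points. At each of them the multiplier $1$ is simple, and the rest of the spectrum lies in a smaller disc. Such a circle is normally attracting, and every nearby orbit converges exponentially to one of its points [18]. This is the first stability condition, and completes the proof. ∎
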